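\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\LCM}{LCM}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of bootstrap consistency for isotonic estimators in a stereological problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathbf X$ be a spherically symmetric random point of $\mathbb R^3$ whose third coordinate is hidden, and let $F$ be the distribution function of $|\mathbf X|^2$. Sen and Woodroofe showed that isotonic estimators of $F$ are asymptotically normal at the rate $\sqrt{n/\log n}$, and that resampling from the empirical distribution reproduces the limit. We give a short proof of their bootstrap theorems, including the assertions about local processes. An integration by parts and Taylor's formula show that the noise in the integrated naive estimator is a random linear function plus a remainder that is controlled on the whole half-line. It follows that the isotonic estimators and their bootstrap versions are sample means, up to negligible errors. Beyond elementary probability, the proof uses only the Dvoretzky--Kiefer--Wolfowitz inequality and Lindeberg's theorem.
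\end{abstract}

\section{Introduction}

A photograph of a star cluster records two of the three coordinates of each star. Recovering the radial distribution of the stars from it is a problem of stereology, closely related to Wicksell's corpuscle problem \cite{w25}. Let the position $(X_1,X_2,X_3)$ of a star have density $\rho(x_1^2+x_2^2+x_3^2)$. The target is the distribution function $F$ of $X_1^2+X_2^2+X_3^2$, and the observable is $Y=X_1^2+X_2^2\sim G$. Their densities are
\begin{equation}\label{eq:g}
f(z)=2\pi\sqrt z\,\rho(z),\qquad g(y)=\pi\int_y^\infty\frac{\rho(z)}{\sqrt{z-y}}\dd z .
\end{equation}
We identify measures with their distribution functions. For a finite signed measure $Q$ on $[0,\infty)$, put
\[
V_Q(x)=\int_{(x,\infty)}\frac{\dd Q(y)}{\sqrt{y-x}},\qquad
U_Q(x)=\int_0^xV_Q(u)\dd u=2\int\bigl\{\sqrt y-\sqrt{(y-x)_+}\bigr\}\dd Q(y),
\]
and, when $Q$ is a probability measure,
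\begin{equation}\label{eq:F}
F_Q(x)=1-\frac2\pi\Bigl\{\sqrt x\,V_Q(x)+\int_x^\infty\frac{V_Q(u)}{2\sqrt u}\dd u\Bigr\},\qquad
H_Q(x)=\int_0^xF_Q(u)\dd u .
\end{equation}
The subscript is dropped when $Q=G$. Fubini's theorem gives $V(x)=\pi^2\int_x^\infty\rho$ and $F_G=F$. Hence $U$ is concave and $H$ is convex.

Let $G_n^\#$ be the empirical distribution function (EDF) of an i.i.d.\ sample $Y_1,\dots,Y_n$ from $G$. Taking $Q=G_n^\#$ gives the \emph{naive} estimators $V_n^\#$, $U_n^\#$, $F_n^\#$ and $H_n^\#$. Neither $V_n^\#$ nor $F_n^\#$ is monotone. Their \emph{isotonic} versions are
\[
\tilde V_n^\#=\LCM(U_n^\#)',\qquad \check F_n=-\LCM(-H_n^\#)',
\]
where $\LCM$ is the least concave majorant on $[0,\infty)$ and the prime is the right derivative. A second monotone estimator of $F$, written $\tilde F_n^\#$, results from using $\tilde V_n^\#$ in place of $V_Q$ in \eqref{eq:F}. Fix $x_0>0$ and let
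\[
\eps_n=\sqrt{n^{-1}\log n},\qquad \beta=2\sqrt{x_0}/\pi .
\]
Under smoothness conditions,
\begin{equation}\label{eq:limits}
\frac{\tilde V_n^\#(x_0)-V(x_0)}{\eps_n}\Rightarrow N\bigl(0,\tfrac12g(x_0)\bigr),\qquad
\frac{\check F_n(x_0)-F(x_0)}{\eps_n}\Rightarrow N\bigl(0,\tfrac12\beta^2g(x_0)\bigr).
\end{equation}
The first limit is due to Groeneboom and Jongbloed \cite{gj95}, and the second to Sen and Woodroofe \cite{sw12}. The main result of \cite{sw12}, stated there as Theorems 3.1 and 3.2, is that the ordinary bootstrap estimates both laws consistently. This contrasts with its failure for the Grenander estimator \cite{sbw10}.

The proof in \cite{sw12} obtains the covariance of a local process from a lemma of \cite{gj95}, and its tightness from the maximal inequalities of Kim and Pollard \cite{kp90}. A supplement localizes the concave majorant. The conditions for localization hold only in probability for the bootstrap, so a modified resampling measure is then introduced. Gili, Jongbloed and van der Vaart \cite{gjv23,gjv25} treat a wider range of smoothness, for the estimator and for a Dirichlet process posterior, using empirical process bounds and argmax theorems. The argument closest to ours is that of Wang and Woodroofe \cite[Sections 7 and 8]{ww07}, who credit part of it to a referee. They prove the first limit in \eqref{eq:limits}, without the bootstrap. A tightness criterion shows that $U_n^\#$ is nearly concave on a window of width $2\eps_n$. Marshall's lemma \cite{m70} is applied to a localized majorant, whose slope is then squeezed between two chords.

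We keep two ideas from this work: the noise is asymptotically linear near $x_0$ \cite{gj95}, and the slope of a concave function can be read from short chords \cite{ww07}. The approximation of the estimator by a linear statistic also appears in \cite{gjv25}. Our contribution is the pathwise inequality \eqref{eq:key}, which bounds the departure from linearity at all distances from $x_0$ at once. It replaces the covariance, tightness and localization arguments, and leads to
\[
\tilde V_n^\#(x_0)-V(x_0)=\int\psi_{\eps_n}\dd(G_n^\#-G)+o_P(\eps_n),\qquad
\psi_\delta(y):=\frac{\one\{y>x_0\}}{\sqrt{\delta\vee(y-x_0)}} .
\]
Thus isotonization acts like capping the summands of the naive estimator. The bounds for the sampling and resampling noise can be added, so the bootstrap needs no separate analysis.

One hypothesis has to be made explicit. We assume $V'(x_0)<0$, or equivalently $f(x_0)>0$, as in \cite[Theorem 2.2]{ww07}. This condition is missing from the printed statements in \cite{sw12}, but their parts (ii)--(iv) are false without it. Nothing else is added to the two theorems; in particular, no moments are assumed.

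Section \ref{sec:lin} proves the linearization for triangular arrays. Section \ref{sec:boot} deduces the two bootstrap theorems together with \eqref{eq:limits}, and then treats $\tilde F_n^\#$ and $F_n^\#$. The Appendix, which the proofs do not use, gives counterexamples that explain the hypotheses.

\section{Uniform linearization}\label{sec:lin}

Throughout, $V$ is continuously differentiable near $x_0$ and $g(x_0)>0$. The smoothness assumption is equivalent to the same assumption on $F$, since both say that $\rho$ has a version that is continuous near $x_0$. It implies that $g$ is continuous near $x_0$: split the integral in \eqref{eq:g} at $z=y+\eta$, for small $\eta>0$, and use dominated convergence on each part. Consequently
\begin{equation}\label{eq:Gfacts}
G([x_0-s,x_0+s])\le Cs\quad(s>0),\qquad
\int\psi_\delta^2\dd G=\int_0^\infty\frac{g(x_0+s)}{\delta\vee s}\dd s\sim g(x_0)\log\frac1\delta
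\end{equation}
as $\delta\downarrow0$. Here and below, $C$ denotes constants that do not depend on $n$.

Let $\|\cdot\|$ be the supremum norm, and write $K[h]=K(x_0+h)-K(x_0)$ for the increments of a function $K$. Remainders are measured by
\[
\|R\|_n=\sup_{h\ge-x_0}\frac{|R(h)|}{\eps_n^2+q(h)},\qquad q(h)=h^2\wedge|h| .
\]
We take $n\ge2$, so that $0<\eps_n<1$.

Let $Q_n$ be probability measures on $[0,\infty)$ satisfying
\begin{equation}\label{eq:a}
\|Q_n-G\|=O(\eps_n).
\end{equation}
Let $\hat Q_n$ be the EDF of $n$ independent draws from $Q_n$, and put $D_n=\hat Q_n-Q_n$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{dkw56}, with Massart's constant \cite{m90}, states that for every sample size and every underlying law,
\begin{equation}\label{eq:dkw}
P(\|D_n\|>t)\le2e^{-2nt^2},\qquad t>0 .
\end{equation}
We need the following standard consequence, which does not require \eqref{eq:a}.

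\begin{lemma}\label{lem:dkw}
For every interval $A$, we have $E\sup_{I\subset A}|D_n(I)|\le4\sqrt{Q_n(A)/n}$, where $I$ ranges over intervals. In particular, $E\|D_n\|\le4/\sqrt n$.
\end{lemma}

\begin{proof}
Assume $p=Q_n(A)>0$. Given the number $N$ of draws in $A$, those draws are a sample from $Q_n(\cdot\mid A)$. If $\hat Q$ is their EDF, then
\[
nD_n(I)=N\{\hat Q(I)-Q_n(I\mid A)\}+(N-np)\,Q_n(I\mid A),
\]
where the first term is zero if $N=0$. Integrating \eqref{eq:dkw} shows that the supremum of the modulus of this term has conditional mean at most $\sqrt{2\pi N}\le3\sqrt N$. Both $E\sqrt N$ and $E|N-np|$ are at most $\sqrt{np}$.
\end{proof}

\subsection{Expansions for estimates of $V$}

Let $D$ be a difference of two distribution functions on $[0,\infty)$. Define
\[
k_h(s)=(s-h)^{-1/2}\one\{s>h\}-s^{-1/2}\one\{s>0\}.
\]
This is minus the derivative of $2\{\sqrt{s_+}-\sqrt{(s-h)_+}\}$, a function that moves monotonically from $0$ to $\pm2\sqrt{|h|}$ and then monotonically back to $0$. So $\int k_h=0$ and $\int|k_h|=4\sqrt{|h|}$. For $x,x+h\ge0$, integration by parts gives
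\begin{equation}\label{eq:parts}
U_D(x+h)-U_D(x)=\int k_h(s)D(x+s)\dd s,\qquad |U_D(x+h)-U_D(x)|\le4\|D\|\sqrt{|h|}.
\end{equation}

\begin{theorem}\label{thm:U}
Assume \eqref{eq:a}, let $L_n=\int\psi_{\eps_n}\dd D_n$, and define $R_n$ by
\[
U_{D_n}[h]=hL_n+R_n(h).
\]
Then $E\|R_n\|_n=O(1/\sqrt{\log n})$ and $L_n/\eps_n\Rightarrow N(0,\frac12g(x_0))$.
\end{theorem}

\begin{proof}
Write $\eps=\eps_n$ and $D=D_n$, and set
\[
\omega(s)=\sup_{|u|\le s}|D[u]|,\qquad M_n=\int_\eps^\infty\omega(s)s^{-5/2}\dd s .
\]
By \eqref{eq:Gfacts} and \eqref{eq:a}, $Q_n([x_0-s,x_0+s])\le Cs$ for $s\ge\eps$. Lemma \ref{lem:dkw} therefore gives
\begin{equation}\label{eq:EM}
EM_n\le\frac C{\sqrt n}\int_\eps^\infty\frac{\dd s}{s^2}=\frac C{\sqrt{\log n}},\qquad
\frac{E\|D\|}{\eps}\le\frac4{\sqrt{\log n}} .
\end{equation}

By Fubini's theorem, $L_n=\frac12\int_\eps^\infty D[s]s^{-3/2}\dd s$. Since $\int k_h=0$, it follows from \eqref{eq:parts} that
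\[
R_n(h)=\int\Bigl(k_h(s)-\frac h2s^{-3/2}\one\{s>\eps\}\Bigr)D[s]\dd s .
\]
With $r=\eps\vee2|h|$, the factor in parentheses has modulus at most
\[
|k_h(s)|\,\one\{|s|\le r\}+r^2s^{-5/2}\,\one\{s>\eps\}.
\]
Indeed, it vanishes for $s<-r$. For $|s|\le r$, use the triangle inequality and $|hs|\le r^2$. For $s>r$, Taylor's formula bounds it by $\frac38h^2(s/2)^{-5/2}\le r^2s^{-5/2}$. As $\omega$ is nondecreasing and $r\ge\eps$, we also have $M_n\ge\frac23r^{-3/2}\omega(r)$. Hence, for all $h\ge-x_0$,
\begin{equation}\label{eq:key}
|R_n(h)|\le4\sqrt r\,\omega(r)+r^2M_n\le7r^2M_n\le28M_n(\eps^2+h^2).
\end{equation}
When $|h|>1$, we use instead \eqref{eq:parts} and $|L_n|\le2\|D\|/\sqrt\eps$, which give $|R_n(h)|\le6|h|\,\|D\|/\eps$. Thus $\|R_n\|_n\le28M_n+6\|D\|/\eps$, and the first claim follows from \eqref{eq:EM}.

For the second claim, $\int\psi_\eps\dd G\le V(x_0)$, and $\int\psi_\eps^2\dd G\sim\frac12g(x_0)\log n$ by \eqref{eq:Gfacts}. Both integrands have total variation at most $2/\eps$. So, by \eqref{eq:a}, replacing $G$ with $Q_n$ changes these integrals by $O(1)$, and
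\[
\Var(L_n/\eps)=\Var_{Q_n}(\psi_\eps)/\log n\to\tfrac12g(x_0).
\]
Finally, $L_n/\eps$ is a sum of independent centred terms bounded by $1/(n\eps^{3/2})\to0$, so Lindeberg's theorem applies.
\end{proof}

The next lemma carries such an expansion over to the slope of the concave majorant.

\begin{lemma}\label{lem:slope}
Let $K$ be concave on $[0,\infty)$, with $K[h]=bh-\kappa h^2+o(h^2)$ as $h\to0$, where $\kappa>0$. Let $K_n$ be random continuous functions such that
\[
(K_n-K)[h]=h\ell_n+R_n(h),\qquad\|R_n\|_n=o_P(1),
\]
for some random variables $\ell_n$. Then $\LCM(K_n)'(x_0)=b+\ell_n+o_P(\eps_n)$.
\end{lemma}

\begin{proof}
Choose $0<\eta<1\wedge x_0$ with $K[h]-bh\le-\kappa h^2/2$ for $|h|\le\eta$, and put $c=\kappa\eta/2$. Concavity gives $K[h]-bh\le-c|h|$ for $|h|>\eta$. So $K[h]-bh\le-cq(h)$ for all $h\ge-x_0$.

Let $\mu_n=\|R_n\|_n$ and $\sigma_n=\LCM(K_n)'(x_0)$. With probability tending to one, $\mu_n\le c$, and then
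\[
K_n[h]\le(b+\ell_n)h+\mu_n\eps_n^2\qquad\text{for all }h\ge-x_0 .
\]
The right side is affine, so $\LCM(K_n)(x_0)\le K_n(x_0)+\mu_n\eps_n^2$. Since $K_n$ lies below the right tangent to its majorant at $x_0$, it follows that $K_n[h]\le\sigma_nh+\mu_n\eps_n^2$.

Now fix $t\in(0,1)$ and take $h=\pm t\eps_n$. At these two points the hypotheses give $K_n[h]\ge(b+\ell_n)h-\{\kappa t^2+2\mu_n+o(1)\}\eps_n^2$. Comparing the two bounds yields
\[
|\sigma_n-b-\ell_n|/\eps_n\le\kappa t+3\mu_n/t+o(1)=\kappa t+o_P(1).
\]
Since $t$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Expansions for estimates of $F$}

\begin{theorem}\label{thm:H}
Assume \eqref{eq:a}, and define $S_n$ by
\[
-(H_{\hat Q_n}-H_{Q_n})[h]=h\beta L_n+S_n(h).
\]
Then $E\|S_n\|_n=O(1/\sqrt{\log n})$.
\end{theorem}

\begin{proof}
Write $D=D_n$. By Fubini's theorem,
\[
\int_x^\infty\frac{V_D(u)}{2\sqrt u}\dd u=\int_{(x,\infty)}\arccos\sqrt{x/y}\,\dd D(y).
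\]
The integrand on the right increases from $0$ to $\pi/2$, so the integral has modulus at most $\frac\pi2\|D\|$. Hence, wherever the terms are finite, and thus almost everywhere,
\begin{equation}\label{eq:FV}
\Bigl|F_{\hat Q_n}(x)-F_{Q_n}(x)+\frac2\pi\sqrt x\,V_D(x)\Bigr|\le\|D\| .
\end{equation}
Next, by \eqref{eq:parts} and $|\sqrt{x_0+h}-\sqrt{x_0}|\le\sqrt{|h|}$,
\[
\Bigl|\int_{x_0}^{x_0+h}(\sqrt x-\sqrt{x_0})V_D(x)\dd x\Bigr|
=\Bigl|\int_{x_0}^{x_0+h}\frac{U_D(x_0+h)-U_D(x)}{2\sqrt x}\dd x\Bigr|\le4\|D\|\,|h| .
\]
Integrating \eqref{eq:FV} therefore gives
\begin{equation}\label{eq:HU}
\bigl|(H_{\hat Q_n}-H_{Q_n})[h]+\beta U_D[h]\bigr|\le(1+8/\pi)\|D\|\,|h|\le4\|D\|\,|h| .
\end{equation}
Since $\eps_n|h|\le\eps_n^2+q(h)$, we get $\|S_n\|_n\le\beta\|R_n\|_n+4\|D\|/\eps_n$. Now use Theorem \ref{thm:U} and \eqref{eq:EM}.
\end{proof}

\section{Consistency of the bootstrap}\label{sec:boot}

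Given $\mathbf Y=(Y_1,Y_2,\dots)$, draw $n$ points independently from $G_n^\#$, and let $G_n^*$ be their EDF. A star marks an estimator computed from $G_n^*$. The bootstrap is \emph{weakly consistent} if the L\'evy distance between the law of a normalized error and the conditional law of its starred version tends to zero in probability.

The symbols $o_P$ and $O_P$ now refer to the joint law of the data and the resample. Two elementary facts connect this law with the conditional one. First, a sequence that tends to zero in conditional probability, for almost every $\mathbf Y$, is $o_P(1)$ by bounded convergence. Second, an $o_P(1)$ perturbation does not affect convergence of conditional laws in probability. Indeed, for random elements $\xi_n,\xi_n'$ of a separable space with metric $d$, the bounded Lipschitz distance between their conditional laws is at most $E\{2\wedge d(\xi_n,\xi_n')\mid\mathbf Y\}$. The mean of this bound tends to zero when $d(\xi_n,\xi_n')=o_P(1)$.

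The processes below are defined for $t\ge-x_0/\eps_n$ and extended as constants to the left. They are viewed in $C(\mathbb R)$, with the topology of uniform convergence on compacta.

\subsection{Bootstrapping $\tilde V_n^\#$}

Let
\[
\Delta_n=\eps_n^{-1}\{\tilde V_n^\#(x_0)-V(x_0)\},\qquad
\Delta_n^*=\eps_n^{-1}\{\tilde V_n^*(x_0)-\tilde V_n^\#(x_0)\}.
\]
The local bootstrap process of \cite{sw12} is $\mathbb Z_n^*=\mathbb Z_{n,1}^*+\mathbb Z_{n,2}^*$, where
\[
\mathbb Z_{n,1}^*(t)=\eps_n^{-2}(U_n^*-U_n^\#)[\eps_nt],\qquad
\mathbb Z_{n,2}^*(t)=\eps_n^{-2}\{U_n^\#[\eps_nt]-\tilde V_n^\#(x_0)\eps_nt\}.
\]

\begin{theorem}[Sen and Woodroofe]\label{thm:bootV}
Let $V$ be continuously differentiable near $x_0$, let $g(x_0)>0$, and let $W\sim N(0,\frac12g(x_0))$.
\begin{itemize}
\item[(i)] Almost surely, the law of $\mathbb Z_{n,1}^*$ given $\mathbf Y$ converges to the law of $t\mapsto tW$.
\end{itemize}
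If $V'(x_0)<0$, then the following also hold.
\begin{itemize}
\item[(ii)] $\mathbb Z_{n,2}^*(t)\to\frac12t^2V'(x_0)$ in probability, uniformly on compacta.
\item[(iii)] The law of $\mathbb Z_n^*$ given $\mathbf Y$ converges in probability to the law of $t\mapsto tW+\frac12t^2V'(x_0)$.
\item[(iv)] $\Delta_n\Rightarrow W$, and the law of $\Delta_n^*$ given $\mathbf Y$ converges in probability to the law of $W$. Thus the bootstrap is weakly consistent.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:dkw}, $P(\|G_n^\#-G\|>\eps_n)\le2n^{-2}$. So $Q_n=G_n^\#$ satisfies \eqref{eq:a} almost surely, by the Borel--Cantelli lemma. Apply Theorem \ref{thm:U} once with $Q_n=G$, and once, given $\mathbf Y$, with $Q_n=G_n^\#$. This gives
\begin{equation}\label{eq:two}
(U_n^\#-U)[h]=hL_n+R_n(h),\qquad(U_n^*-U_n^\#)[h]=hL_n^*+R_n^*(h).
\end{equation}
Here $L_n/\eps_n\Rightarrow W$ and $\|R_n\|_n\to0$ in probability. The same holds conditionally for $L_n^*$ and $R_n^*$, for almost every $\mathbf Y$. Part (i) follows, because
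\[
|\mathbb Z_{n,1}^*(t)-tL_n^*/\eps_n|\le(1+t^2)\|R_n^*\|_n,\qquad t\ge-x_0/\eps_n .
\]

Adding the two identities in \eqref{eq:two} gives
\[
(U_n^*-U)[h]=h(L_n+L_n^*)+(R_n+R_n^*)(h),\qquad\|R_n+R_n^*\|_n=o_P(1).
\]
Since $U[h]=V(x_0)h+\frac12V'(x_0)h^2+o(h^2)$, Lemma \ref{lem:slope} applies with $K=U$ to both $U_n^\#$ and $U_n^*$:
\[
\tilde V_n^\#(x_0)=V(x_0)+L_n+o_P(\eps_n),\qquad
\tilde V_n^*(x_0)=V(x_0)+L_n+L_n^*+o_P(\eps_n).
\]
Therefore
\begin{equation}\label{eq:lin}
\Delta_n=L_n/\eps_n+o_P(1),\qquad\Delta_n^*=L_n^*/\eps_n+o_P(1),
\end{equation}
which proves (iv). Finally,
\begin{equation}\label{eq:Z2}
\mathbb Z_{n,2}^*(t)=\frac{U[\eps_nt]-V(x_0)\eps_nt}{\eps_n^2}+\frac{R_n(\eps_nt)}{\eps_n^2}+t\Bigl(\frac{L_n}{\eps_n}-\Delta_n\Bigr).
\end{equation}
Uniformly on compacta, the first term tends to $\frac12t^2V'(x_0)$ and the other two are $o_P(1)$. This is (ii), and (iii) follows from (i) and (ii).
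\end{proof}

\subsection{Bootstrapping $\check F_n$, $\tilde F_n^\#$ and $F_n^\#$}

Let
\[
\Lambda_n=\eps_n^{-1}\{\check F_n(x_0)-F(x_0)\},\qquad
\Lambda_n^*=\eps_n^{-1}\{\check F_n^*(x_0)-\check F_n(x_0)\},
\]
and let $\mathbb X_n^*=\mathbb X_{n,1}^*+\mathbb X_{n,2}^*$, where
\[
\mathbb X_{n,1}^*(t)=\eps_n^{-2}(H_n^*-H_n^\#)[\eps_nt],\qquad
\mathbb X_{n,2}^*(t)=\eps_n^{-2}\{H_n^\#[\eps_nt]-\check F_n(x_0)\eps_nt\}.
\]

\begin{theorem}[Sen and Woodroofe]\label{thm:bootF}
Let $F$ be continuously differentiable near $x_0$, let $g(x_0)>0$, and let $W_F\sim N(0,2x_0g(x_0)/\pi^2)$.
\begin{itemize}
\item[(i)] Almost surely, the law of $\mathbb X_{n,1}^*$ given $\mathbf Y$ converges to the law of $t\mapsto tW_F$.
\end{itemize}
If $f(x_0)>0$, then the following also hold.
\begin{itemize}
\item[(ii)] $\mathbb X_{n,2}^*(t)\to\frac12t^2f(x_0)$ in probability, uniformly on compacta.
\item[(iii)] The law of $\mathbb X_n^*$ given $\mathbf Y$ converges in probability to the law of $t\mapsto tW_F+\frac12t^2f(x_0)$.
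\item[(iv)] $\Lambda_n\Rightarrow W_F$, and the law of $\Lambda_n^*$ given $\mathbf Y$ converges in probability to the law of $W_F$. Thus the bootstrap is weakly consistent.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:H}, the expansions \eqref{eq:two} and the properties of their remainders persist when $(U,U_n^\#,U_n^*,L_n,L_n^*)$ is replaced by $(-H,-H_n^\#,-H_n^*,\beta L_n,\beta L_n^*)$. The function $-H$ is concave, and $-H[h]=-F(x_0)h-\frac12f(x_0)h^2+o(h^2)$. The preceding proof used nothing else. It therefore applies to $-\mathbb X_{n,1}^*$, $-\mathbb X_{n,2}^*$, $-\Lambda_n$ and $-\Lambda_n^*$, with $\beta W$ in place of $W$ and $-f(x_0)$ in place of $V'(x_0)$. Since $-\beta W$ has the law of $W_F$, the theorem follows.
\end{proof}

This completes the proof of the main result. Two further estimators of $F$ are discussed in \cite{sw12}, and the same tools cover them.

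For $\tilde F_n^\#$, the argument in \cite{sw12} bounds $\|U_n^\#-U\|$ by a maximal inequality for a class with envelope $2\sqrt y$, which requires $EY<\infty$. Some tail condition is unavoidable, as the Appendix shows. We use
\begin{equation}\label{eq:tail}
\int_1^\infty\sqrt{1-G(v)}\,\frac{\dd v}v<\infty,
\end{equation}
which holds as soon as $EY^p<\infty$ for some $p>0$.

\begin{proposition}\label{prop:tilde}
If $f(x_0)>0$ and \eqref{eq:tail} holds, then Theorem \ref{thm:bootF}(iv) remains true with $\tilde F_n^\#$ and $\tilde F_n^*$ in place of $\check F_n$ and $\check F_n^*$.
\end{proposition}

\begin{proof}
Let $\hat G$ be $G_n^\#$ or $G_n^*$, and put $\tilde U=\LCM(U_{\hat G})$ and $B=\tilde U-U$. By \eqref{eq:F} and \eqref{eq:lin}, it suffices to show that
\begin{equation}\label{eq:T}
T_n:=\int_{x_0}^\infty\frac{B'(u)}{2\sqrt u}\dd u=\frac14\int_{x_0}^\infty\frac{B(u)-B(x_0)}{u^{3/2}}\dd u
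\end{equation}
is $o_P(\eps_n)$. Let $w(v)$ be the supremum of $|(\hat G-G)(I)|$ over intervals $I\subset(v,\infty)$. Lemma \ref{lem:dkw} gives $Ew(v)\le8\sqrt{(1-G(v))/n}$; for the part $G_n^*-G_n^\#$, apply it conditionally and use Jensen's inequality.

The set where $2\{\sqrt y-\sqrt{(y-x)_+}\}>2\sqrt v$ is an interval in $(v,\infty)$, and it is empty for $v\ge x$. Integrating over these level sets gives
\[
|U_{\hat G}(x)-U(x)|\le\Omega(x):=\int_0^x\frac{w(v)}{\sqrt v}\dd v .
\]
Since $w$ is nonincreasing, $U+\Omega$ is concave. As in Marshall's lemma \cite{m70}, this forces $U-\Omega\le U_{\hat G}\le\tilde U\le U+\Omega$, so $|B|\le\Omega$. Therefore
\[
|T_n|\le\frac12\int_{x_0}^\infty\frac{\Omega(u)}{u^{3/2}}\dd u=\int_0^\infty\frac{w(v)}{\sqrt{v(v\vee x_0)}}\dd v,
\]
and $E|T_n|=O(n^{-1/2})$ by \eqref{eq:tail}.
\end{proof}

The naive estimator is handled by the usual truncation argument. The truncation scale is now about $n^{-1}$ rather than $n^{-1/2}$, which by \eqref{eq:Gfacts} doubles the variance.

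\begin{proposition}
We have $\eps_n^{-1}\{F_n^\#(x_0)-F(x_0)\}\Rightarrow N(0,\beta^2g(x_0))$. The law of $\eps_n^{-1}\{F_n^*(x_0)-F_n^\#(x_0)\}$ given $\mathbf Y$ converges in probability to the same limit.
\end{proposition}

\begin{proof}
By \eqref{eq:FV}, it suffices to prove the corresponding statements for $V$, with variance $g(x_0)$. Let $\tau=1/(n\sqrt{\log n})$. With probability $1-O(n\tau)\to1$, no $Y_i$ with $i\le n$ lies in $(x_0,x_0+\tau)$. In that case $V_n^\#(x_0)=\int\psi_\tau\dd G_n^\#$ and $V_n^*(x_0)=\int\psi_\tau\dd G_n^*$. Moreover,
\[
\|\psi_\tau\|=o(n\eps_n),\qquad\int\psi_\tau\dd G=V(x_0)+O(\sqrt\tau),\qquad\int\psi_\tau^2\dd G\sim g(x_0)\log n .
\]
Since $\sqrt\tau=o(\eps_n)$, Lindeberg's theorem gives the first claim.

Next, $\int\psi_\tau\dd G_n^\#=O_P(1)$, and the variance of $\int\psi_\tau^2\dd G_n^\#$ is at most $(n\tau)^{-1}\int\psi_\tau^2\dd G=o(\log^2n)$. Hence $\Var_{G_n^\#}(\psi_\tau)/\log n\to g(x_0)$ in probability. Lindeberg's theorem, applied conditionally along almost surely convergent subsequences, gives the second claim.
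\end{proof}

\appendix
\section{Appendix: the hypotheses}

Let $\hat G$ be $G_n^\#$ or $G_n^*$, and let $d_n=\|\hat G-G\|=O_P(n^{-1/2})$. By \eqref{eq:parts}, $|U_{\hat G}(x)-U(x)|\le4d_n\sqrt x$. As $U(x)+4d_n\sqrt x$ is concave, we also have
\begin{equation}\label{eq:marshall}
|\LCM(U_{\hat G})(x)-U(x)|\le4d_n\sqrt x .
\end{equation}

\paragraph{The condition $V'(x_0)<0$ cannot be dropped.}
Let $\rho$ vanish on $[x_0-\eta,x_0+\eta]$, where $0<\eta<x_0$, and have positive mass to the right of this interval. Then $V$ is constant near $x_0$ and $g(x_0)>0$, so the hypotheses printed in \cite{sw12} hold. The rate of convergence in this case is known to be $\sqrt n$ \cite{gjv23}, and the bound we need is immediate. The slope of $\LCM(U_{\hat G})$ at $x_0$ lies between its chord slopes over $[x_0-\eta,x_0]$ and $[x_0,x_0+\eta]$. By \eqref{eq:marshall}, both are $V(x_0)+O(d_n)$.

So $\Delta_n$ and $\Delta_n^*$ tend to zero in probability, and the limits in Theorem \ref{thm:bootV}(iv) fail. By \eqref{eq:Z2}, the $\mathbf Y$-measurable variable $\mathbb Z_{n,2}^*(1)=L_n/\eps_n+o_P(1)$ has a nondegenerate limit, so (ii) and (iii) fail too. The same example works for Theorem \ref{thm:bootF}, since the pathwise bound \eqref{eq:HU} also holds with base point $0$ and gives $|H_{\hat G}(x)-H(x)|\le4d_nx$.

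\paragraph{Proposition \ref{prop:tilde} needs a tail condition.}
Let $\rho$ be continuous and positive, and proportional to $(z\log z)^{-3/2}$ for large $z$. By \eqref{eq:g}, the density of $\log Y$ is of exact order $t^{-3/2}$ as $t\to\infty$. The number of observations with $\log Y_i>n^{3/4}$ is thus binomial, with mean of order $n^{5/8}$. Given such an observation, the chance that another falls in $(Y_i/2,Y_i)$ is $O(n^{-1/8})$. So, for some $c>0$ and with probability tending to one, at least $cn^{5/8}$ of these intervals contain no data. Such intervals are disjoint.

On each of them, $U_n^\#(u)$ is a convex function plus $-2\sqrt{Y_i-u}/n$. The concave majorant lies above the chord of $U_n^\#$, so on the interval
\[
\LCM(U_n^\#)(u)-U_n^\#(u)\ge\frac2n\Bigl\{\sqrt{Y_i-u}-\frac{Y_i-u}{\sqrt{Y_i/2}}\Bigr\}.
\]
By scaling, the integral of the right side against $u^{-3/2}\dd u$ over the interval is $c'/n$, for an absolute constant $c'>0$. Hence, with probability tending to one,
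\[
J_n:=\int_{x_0}^\infty\frac{\LCM(U_n^\#)(u)-U_n^\#(u)}{u^{3/2}}\dd u\ge cc'n^{-3/8}.
\]
For $\hat G=G_n^\#$, relations \eqref{eq:FV} and \eqref{eq:marshall} show that the quantity in \eqref{eq:T} is $T_n=\frac14J_n+O(d_n)$. Therefore
\[
\eps_n^{-1}\{\tilde F_n^\#(x_0)-F(x_0)\}=-\beta\Delta_n-\frac{2T_n}{\pi\eps_n}\to-\infty
\]
in probability. Theorem \ref{thm:bootF} still applies to $\check F_n$ in this example.

\end{document}
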